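\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{block}[equation]{}
\newtheorem{rem}[equation]{Remark}
\newtheorem{nota}[equation]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mon}{\mathcal{M}}
\DeclareMathOperator{\Sing}{Sing}

\title{The Milnor fiber boundary of a plane curve and its combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sigur{\dh}sson and Viu-Sos recovered the combinatorics of a line arrangement from the oriented boundary of its Milnor fiber. We extend this to all projective plane curves with ordinary singularities. Apart from one pair of cubics, the finite quotients of the fundamental group of the boundary already suffice. We also recover the combinatorics in three classes of curves in which every singularity type is allowed. The statement for all reduced curves is false: it fails for conic-line arrangements of every degree $d\geq7$, and these show that one of our bounds is optimal.
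\end{abstract}

\tableofcontents

\section{Introduction}

\begin{block}
Let $C\subset\CP^2$ be a reduced curve of degree $d$, with equation $f=0$. The cone over $C$ is a surface singularity, which is non-isolated as soon as $C$ is singular. Its Milnor fiber is the affine surface $F_C=\{f=1\}$, on which a large sphere cuts out an oriented $3$-manifold $\partial F_C$. The \emph{combinatorics} of $C$ consists of the degrees of its components, the embedded topological types of its singular points, and the assignment of local branches to components. It is determined by the topology of the pair $(\CP^2,C)$, see \cite{JY} for lines and \cite{Shi} in general.

N\'emethi and Szil\'ard \cite{NS} computed a plumbing graph for $\partial F_C$ from the combinatorics, and conjectured that this can be reversed for line arrangements. Sigur{\dh}sson and Viu-Sos \cite{SV} proved the conjecture by bringing the graph to the normal form of Neumann \cite{Neu}. A related local problem is to recover a germ $g(x,y)$ from the link of $g(x,y)+z^n$. It was studied by Pichon \cite{Pic} and, for irreducible $g$, by Mendris and N\'emethi \cite{MN}.

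We ask whether the theorem of \cite{SV} holds for curves of any shape. A singular point is \emph{ordinary} if its branches are smooth and pairwise transverse. The first result includes all line arrangements.
\end{block}

\begin{thmA}\label{thm:A}
Let $C$ and $C'$ be curves with only ordinary singular points. Suppose that $\pi_1(\partial F_C)$ and $\pi_1(\partial F_{C'})$ have the same finite quotients. Then $C$ and $C'$ have the same combinatorics, unless one is a smooth cubic and the other is a smooth conic with a secant line. The boundaries of these two are diffeomorphic, but not as oriented manifolds.
\end{thmA}

\begin{block}
By a \emph{double point} we always mean an ordinary one. For any other singular point $p$, let $M_p$ be the largest multiplicity of the total transform of $C$ along an exceptional curve of the minimal embedded resolution of $p$. For a double point put $M_p=2$. Thus $M_p$ is the multiplicity of $p$ if $p$ is ordinary, and $M_p=6$ for a simple cusp.

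A component $C_u$ is \emph{hyperbolic} if $C_u\setminus\Sing C$ has negative Euler characteristic, and $C$ is hyperbolic if all its components are. The hyperbolic line arrangements are those called non-exceptional in \cite{SV}.
\end{block}

\begin{thmA}\label{thm:B}
Consider the following conditions on a curve of degree $d$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:sharp} $M_p\leq d$ for every singular point $p$, and the curve stays connected when all singular points other than double points are removed.
\item\label{it:small} $M_p\leq\sqrt d$ for every singular point $p$ which is not ordinary.
\item\label{it:private} Each component contains at least two singular points which lie on no other component.
\end{enumerate}
Let $C$ and $C'$ be hyperbolic curves, of any degrees, satisfying the same one of these conditions. If $\partial F_C$ and $\partial F_{C'}$ are homeomorphic as oriented manifolds, then $C$ and $C'$ have the same combinatorics. If $C$ has at least two singular points other than double points, it is enough that the fundamental groups have the same finite quotients.
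\end{thmA}

Condition \ref{it:private} puts no bound on the singularities. It covers every irreducible curve with at least two singular points, except the rational ones having exactly two, both unibranch. The next result shows that some condition is needed, and that $d$ cannot be replaced by $d+1$ in \ref{it:sharp}.

\begin{thmA}\label{thm:C}
For every $d\geq7$ there are two hyperbolic conic-line arrangements of degree $d$ with different combinatorics and isomorphic Milnor fibers. In particular, their boundaries are diffeomorphic as oriented manifolds. Both satisfy \ref{it:sharp}, except that $M_p=d+1$ at one point.
\end{thmA}

\begin{rem}
As in \cite{SV}, both curves are assumed to lie in the class under consideration. We do not know whether $\partial F_C$ determines the combinatorics among all irreducible curves, and we do not claim that the bound in \ref{it:small} is optimal.
\end{rem}

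\begin{block}
Section~\ref{s:prelim} contains a lemma on embedded resolutions. In Section~\ref{s:graph} we attach a weighted graph to $\partial F_C$. Some of its vertices come from the components of $C$, and the main difficulty is to recognize them. Sections~\ref{s:deg} and~\ref{s:ord} prove Theorem~\ref{thm:A}, starting with the degenerate families. In Section~\ref{s:local} we recover arbitrary singularities once the components are known, and in Section~\ref{s:comp} we find the components under the conditions of Theorem~\ref{thm:B}. The counterexamples are in Section~\ref{s:ex}.
\end{block}

\begin{nota}
All curves are reduced. The curve $C$ has $r$ components $C_u$, of degrees $d_u$. Objects attached to $C'$ carry a prime.
\end{nota}

\section{Preliminaries on plane curves}\label{s:prelim}

\begin{block}\label{b:res}
Let $p$ be a singular point other than a double point. Consider the dual tree of its minimal embedded resolution, with one arrow for each branch. A \emph{rupture divisor} is an exceptional curve $E$ of valency $\delta_E\geq3$, arrows included. The \emph{directions} at $E$ are the components of the tree with $E$ removed. The \emph{determinant} of a direction is that of minus its intersection matrix. A direction is
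\begin{itemize}
\item the \emph{root direction} if it contains the first exceptional curve;
\item \emph{free} if its exceptional curves, if any, blow down to a smooth point;
\item a \emph{leg} if it contains no arrow and no rupture divisor.
\end{itemize}
We use the following standard facts \cite{EN,Wall}. Each rupture divisor has a free direction containing an arrow. Besides the root direction, at most one direction is not free, and that one blows down to a string attached to $E$ by an end. A direction without arrows is a leg or the root direction. There are at most two legs at $E$, and their determinants are coprime and at least $2$. At most one rupture divisor over $p$ has two legs.

Let $T_p$ be the tree on the rupture divisors and arrows obtained by deleting the legs and replacing strings by edges. At most one leaf of $T_p$ is not an arrow.
\end{block}

\begin{block}
Resolve all singular points of $C$ except the double points, and contract the exceptional curves which are not rupture divisors. This gives a normal surface $\rho\colon V\to\CP^2$, on which we use rational intersection numbers. Let $\bar D$ be the reduced preimage of $C$. For a component $E$ of $\bar D$, let $m_E$ be its multiplicity in $\rho^*C$, let $A_E-1$ be its multiplicity in $K_V-\rho^*K_{\CP^2}$, and put $\chi_E=-(K_V+\bar D)\cdot E$. For the strict transform of $C_u$ this is $\chi(C_u\setminus\Sing C)$. For a rupture divisor,
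\begin{equation}\label{eq:chi}
\chi_E=2-\delta_E+\sum_\alpha\frac1\alpha<0,
\end{equation}
where $\alpha$ runs over the determinants of the legs at $E$.

Let $\tau$ be a direction at $E$ which is not a leg. There is a unique $\Q$-divisor $Z=E+\sum z_GG$, where $G$ runs over the rupture divisors in $\tau$, which is orthogonal to all these $G$. The $z_G$ are positive. Set
\begin{equation}\label{eq:sigma}
\sigma(E,\tau)=\sum_{\beta}Z\cdot\beta+\sum_Gz_G\chi_G,
\end{equation}
where $\beta$ runs over the strict transforms of the branches whose arrows lie in $\tau$.
\end{block}

\begin{lem}\label{lem:sigma}
Let $E$ be a rupture divisor and $\tau$ a direction at $E$ which is not a leg.
\begin{enumerate}[label=(\alph*)]
\item We have $\sigma(E,\tau)\leq1$, with equality if $\tau$ is free.
\item If $\tau$ contains no arrow and has determinant $P$, then $A_E<P$.
\end{enumerate}
\end{lem}

\begin{proof}
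We work on the smooth resolution, with canonical divisor $K$, reduced total transform $D$ and strict transform $\tilde C$. For any direction $\tau$, legs included, let $Z_\tau\geq0$ be the $\Q$-divisor on the exceptional curves of $\tau$ such that $E+Z_\tau$ is orthogonal to each of them. Put $\kappa_\tau=(K+E)\cdot Z_\tau$.

If $\tau$ is not a leg, then $\sigma(E,\tau)=1-\kappa_\tau$. This is clear if $\tau$ is a bare arrow. Otherwise the first sum in \eqref{eq:sigma} is $\tilde C\cdot Z_\tau$. The coefficient of $Z_\tau$ is $z_G$ at a rupture divisor $G$, and $z_G/\alpha$ at the tip of a leg of determinant $\alpha$ at $G$. By adjunction, the second sum is therefore $-(K+D)\cdot Z_\tau$. The claim follows from $(D-\tilde C-E)\cdot Z_\tau=-1$.

Let $G$ be a $(-1)$-curve in $\tau$, and $i=E\cdot G\in\{0,1\}$. After blowing down $G$, the divisor $K+E$ is the pullback of its counterpart plus $(1-i)G$. Since $Z_\tau\cdot G=-i$, the number $\kappa_\tau$ does not change. Blow down as long as possible. If nothing is left of $\tau$, then $\kappa_\tau=0$. In any case $K$ and $E$ meet the remaining curves nonnegatively, so $\kappa_\tau\geq0$. This proves (a).

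In (b), $\tau$ is the root direction, and $\sigma(E,\tau)<0$ by \eqref{eq:chi}. Let $P_1$ be the determinant of the other non-free direction, or $1$ if there is none. That direction blows down to a string, so it has $\kappa=1-1/P_1$. Let $Y$ be the sum of $E$ and of the divisors $Z_\theta$ over all directions $\theta$. It is orthogonal to every exceptional curve except $E$, and $Y\cdot E=-1/(PP_1)$ because the whole tree is unimodular. Hence
\[
-\frac{A_E}{PP_1}=(K+E)\cdot Y=-2+\bigl(1-\sigma(E,\tau)\bigr)+\Bigl(1-\frac1{P_1}\Bigr),
\]
that is, $A_E=P+PP_1\sigma(E,\tau)<P$.
\end{proof}

\section{The graph of the Milnor fiber boundary}\label{s:graph}

\begin{block}\label{b:graph}
Let $C$ be hyperbolic. The map $F_C\to\CP^2\setminus C$ is the cyclic cover which sends every meridian of $C$ to $1\in\Z/d$. Extend it to a finite map $\pi\colon W\to V$ with $W$ normal. Let $\G$ be the dual graph of $\pi^{-1}(\bar D)$. It has a vertex $x$ for each component $D_x$, and an edge for each point where two local branches meet. The quotient of $\G$ by $\Z/d$ is the dual graph of $\bar D$. If $x$ lies over $E$, put $m_x=m_E$, $A_x=A_E$ and
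\[
c_x=c_E=\gcd(d,m_x),\qquad e_x=d/c_x,\qquad h_x=m_x/c_x.
\]
The ramification index along $D_x$ is $e_x$, and $\pi^{-1}(E)\to E$ has degree $c_E$.

There is one vertex $u$ over each component $C_u$, and we write $S$ for the set of these vertices. Over an edge incident to a component there is just one edge. Edges with both ends in $S$ correspond to double points. For any other singular point $p$, the vertices over $p$ span a subgraph $\G_p$. It is connected, as one sees by lifting paths in $T_p$ which end at a fixed arrow. The $\G_p$ are thus the components of $\G\setminus S$, and the edges from $\G_p$ to $S$ correspond to the branches at $p$.
\end{block}

\begin{block}\label{b:weights}
With its orientation reversed, $\partial F_C$ bounds a regular neighborhood of $\pi^{-1}(\bar D)$, see \cite{Dur}. It therefore has a Seifert piece for each vertex of $\G$ and a torus for each edge. The fiber $\gamma_x$ of the piece $x$ is a meridian of $D_x$. We record:
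\begin{itemize}
\item the Euler characteristic $\chi_x$ of the base orbifold, which is $\chi_E$ times the degree of $D_x\to E$;
\item for each edge $xy$, the number $\Delta=|\gamma_x\cdot\gamma_y|\geq1$, computed on its torus;
\item the matrix $Q=(D_x\cdot D_y)$.
\end{itemize}
For $x\neq y$, the entry $Q_{xy}$ is the sum of $1/\Delta$ over the edges $xy$. The entry $Q_{xx}$ is the Euler number of the piece $x$ filled along the fibers of the adjacent pieces, plus $2/\Delta$ for each loop at $x$. So $Q$ is the decomposition matrix of \cite{Neu2}.

Consider an edge $xy$. Let $\bar N$ be the first homology of the torus below it, and $\bar\Delta$ the absolute intersection number of the two meridians on that torus. The winding number of a local equation of $C$ is a linear form $m\colon\bar N\to\Z$, with values $m_x,m_y$ on these meridians. The torus of $xy$ has homology $N=m^{-1}(d\Z)$. Thus $h=m/d$ is an integral form on $N$, with values $h_x,h_y$ on $\gamma_x,\gamma_y$. Moreover,
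\begin{equation}\label{eq:Delta}
\Delta=\frac{\bar\Delta\,e_xe_y}{[\bar N:N]}\geq\frac{d}{c_xc_y},
\qquad\text{and}\qquad
\Delta=\bar\Delta\,e_y\quad\text{if }x\in S.
\end{equation}
\end{block}

\begin{block}\label{b:signature}
For $u\in S$ let $Z_u=\frac1d\pi^*\rho^*C_u$. These divisors span the orthogonal complement of the negative definite subspace spanned by the $D_x$ with $x\notin S$, and $Z_u\cdot Z_w=d_ud_w/d$. Consequently $Q$ has one positive eigenvalue, and one negative eigenvalue for each vertex outside $S$. Its kernel consists of the sums $\sum z_uZ_u$ with $\sum z_ud_u=0$, and has dimension $r-1$.

Put $H=\sum Z_u=\sum h_xD_x$, and $d_x=0$ for $x\notin S$. Since $K_{\CP^2}\equiv-\frac3dC$, the class $\pi^*(K_V+\bar D)$ is represented by $\sum a_xD_x$, where $a_x=e_xA_x-3h_x$. We obtain
\begin{equation}\label{eq:Q}
(Qh)_x=d_x,\qquad (Qa)_x=-\chi_x,\qquad h_u=1,\quad a_u=d-3\quad(u\in S).
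\end{equation}
\end{block}

\begin{lem}\label{lem:compare}
Let $C,C'$ be hyperbolic. A homeomorphism $\partial F_C\to\partial F_{C'}$ identifies $\G$ with $\G'$, preserving the weights $\chi_x$ and $\Delta$.
\begin{enumerate}[label=(\alph*)]
\item If it preserves orientation, then $Q=Q'$, and on every edge $xy$
\begin{equation}\label{eq:cong}
h'_xh_y\equiv h_xh'_y\pmod\Delta.
\end{equation}
\item If it reverses orientation, then $\G$ is bipartite and $Q'=-\epsilon Q\epsilon$, where $\epsilon$ is a diagonal matrix of signs.
\end{enumerate}
\end{lem}

\begin{proof}
The base orbifolds are orientable and hyperbolic, and adjacent fibers do not match. So the decomposition is the JSJ decomposition, and after an isotopy the homeomorphism preserves pieces and fibers \cite{Wal,Neu}. Say that it sends $\gamma_x$ to $\epsilon_x\gamma'_x$. Orient the torus of an edge $xy$ as boundary of the piece $x$. The sign of $\gamma_x\cdot\gamma_y$ is then dictated by the complex orientation, and is the same for all edges and all curves. Hence $\epsilon_x\epsilon_y$ is the degree of the homeomorphism, for every edge. Euler numbers are multiplied by this degree. This proves (b) and the equality in (a).

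In case (a) the signs $\epsilon_x$ agree. So $N$ carries two integral forms, with values $h_x,h_y$ and $h'_x,h'_y$ on $\gamma_x,\gamma_y$. Their determinant on this pair is a multiple of $\Delta$.
\end{proof}

Finitely generated groups have the same finite quotients exactly when their profinite completions are isomorphic. We can therefore use the following results.

\begin{thm}\label{thm:prof}
Let $M,M'$ be closed orientable $3$-manifolds whose fundamental groups have the same finite quotients.
\begin{enumerate}[label=(\alph*)]
\item \textup{\cite[Theorem A]{WZ2}} If $M$ is a connected sum of $n$ copies of $S^1\times S^2$, then so is $M'$.
\item \textup{\cite[Theorem 8.4]{WZ1}} If both are irreducible and $M$ is geometric, then so is $M'$.
\item \textup{\cite[Theorems 6.2 and 10.9]{Wil}} Suppose that both are non-geometric graph manifolds whose pieces have orientable bases. Then their JSJ graphs are isomorphic. If $M$ and $M'$ are not homeomorphic, then the graph is bipartite and every piece of either manifold has total slope zero.
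\end{enumerate}
\end{thm}

In a bipartite graph the total slope at $x$ is $\pm Q_{xx}$. For a hyperbolic curve these numbers do not all vanish: $Q_{xx}<0$ for $x\notin S$, and $Q_{uu}=d_u^2/d$ if every vertex is in $S$.

\section{Degenerate curves with ordinary singularities}\label{s:deg}

\begin{block}
In this section and the next, all singular points are ordinary. Those of multiplicity at least $3$ are called \emph{multiple}. By B\'ezout's theorem, the multiplicities of two distinct points add up to at most $d+1$. A line in $C$ is \emph{special} if it contains exactly two singular points, its \emph{ends}, and both are multiple. Their multiplicities then add up to $d+1$. We call $C$ \emph{regular} if it is singular and each component is hyperbolic or a special line.

A curve with a point of multiplicity $d-1\geq2$ consists of a rational curve of some degree $k\geq1$, having multiplicity $k-1$ at the point, and of $d-k$ lines through the point. The only other singular points are one double point on each of these lines. Denote this combinatorics by $\Mon_{d,k}$. The near-pencil is $\Mon_{d,1}$.
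\end{block}

\begin{lem}\label{lem:list}
A curve which is not regular is one of the following:
\begin{enumerate}[label=(\alph*)]
\item a smooth curve, a pencil or near-pencil of lines, a nodal cubic, or a smooth conic with a secant line;
\item a curve of type $\Mon_{d,k}$ with $d\geq4$ and $2\leq k<d$.
\end{enumerate}
\end{lem}

\begin{proof}
This is clear if $C$ is smooth, if $d\leq3$, or if some point has multiplicity at least $d-1$. Assume none of these. If $C_u$ has geometric genus $g_u$, the genus formula and B\'ezout's theorem give
\[
d_u(d-3)=2g_u-2+\sum_\beta(m_\beta-1).
\]
Here $\beta$ runs over the branches of $C_u$ at singular points of $C$, and $m_\beta\leq d-2$ is the multiplicity of the point. If $C_u$ is not hyperbolic, it follows that $g_u=0$, that there are at most two branches, and that $d_u=1$. Then $\sum(m_\beta-1)=d-1$, so $C_u$ is special.
\end{proof}

\begin{block}\label{b:regular}
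Let $C$ be regular. Then $V$ is the blow-up of the multiple points, and the special lines become disjoint $(-1)$-curves. Contract them, and carry out the constructions of \ref{b:graph} and \ref{b:weights} on the resulting smooth surface. The set $S$ now consists of the non-special components, and the remaining vertices are the multiple points. The special lines form the set $\Sigma$ of edges with no end in $S$.

On every edge the two meridians form a basis of $\bar N$, and we define the form $m$ by its values $m_x,m_y$ on them. It still describes the cover. Hence Lemma~\ref{lem:compare} holds for regular curves, with the same proof, and $\partial F_C$ is a non-geometric graph manifold. Since $\gcd(d,m_x,m_y)=1$, we have
\begin{equation}\label{eq:ordDelta}
\Delta=d/(c_xc_y).
\end{equation}
A vertex $x\notin S$ has valency $m_x$ and no loops. If $t_x$ special lines pass through it, then
\begin{equation}\label{eq:point}
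\chi_x=c_x(2-m_x),\qquad Q_{xx}=c_x^2(t_x-1)/d.
\end{equation}
For $u\in S$, the number $dQ_{uu}$ is the self-intersection of the strict transform of $C_u$. Intersecting this curve with $\rho^*C$ gives
\begin{equation}\label{eq:bez}
d\,d_u=dQ_{uu}+\sum_{\text{edges }uy,\ y\neq u}m_y.
\end{equation}
Suppose that $u$ has no loops and has $\delta_u$ edges, of which $n_u$ lead to multiple points. Adjunction gives
\begin{equation}\label{eq:adj}
3d_u=dQ_{uu}+\chi_u+\delta_u+n_u.
\end{equation}
\end{block}

\begin{lem}\label{lem:deg}
Theorem~\ref{thm:A} holds if one of the curves is not regular.
\end{lem}

\begin{proof}
First we describe $\partial F_C$ in case (b) of Lemma~\ref{lem:list}. Blow up the multiple point. The exceptional curve and the component of degree $k$ each give a piece of $\partial F_C$ whose base is a sphere with $d-1$ holes. The lines have self-intersection $0$, so across each of them the two fibers agree up to the sign $-1$. The two pieces thus merge into one, with orientable base and $\chi=2(3-d)$. There remain $k-1$ tori, each with $\Delta=d$. So $\partial F_C$ is a non-geometric graph manifold, whose graph has one vertex and $k-1$ loops.

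Next we go through case (a).
\begin{itemize}
\item A pencil gives the connected sum of $(d-1)^2$ copies of $S^1\times S^2$. A near-pencil gives the product of $S^1$ with a surface of genus $d-2$, so $b_1=2d-3\geq3$. See \cite[Section 5]{SV}.
\item A smooth curve gives the circle bundle over $C$ of Euler number $-d$, with $H_1=\Z^{(d-1)(d-2)}\oplus\Z/d$.
\item A nodal cubic gives a torus bundle with $b_1=1$. Indeed, the cubic surface $w^3=f$ has a single $A_2$ point. On its resolution, the boundary of $F_C$ is a cycle of rational curves with nondegenerate intersection form.
\item A conic with a secant has Milnor fiber $\{z(xy+z^2)=1\}$. The circle acts on it by $(\lambda x,\lambda^{-1}y,z)$, with quotient $\C^*\times\mathbb R$. The action is free outside three fixed points of weights $(1,-1)$. So $\partial F_C$ is the circle bundle of Euler number $+3$ over a torus.
\end{itemize}
By Theorem~\ref{thm:prof}(a) and (b), if one curve is in case (a) then so is the other, and pencils are recognized together with their degree. The finite quotients determine $H_1$, which separates the remaining curves, except for the smooth cubic and the conic with a secant. Their boundaries are the two orientations of one Nil manifold, and a Nil manifold has no orientation reversing homeomorphism.

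Finally, let $C$ be in case (b) and $C'$ not in case (a). The graph has loops, so the boundaries are homeomorphic by Theorem~\ref{thm:prof}(c). A regular curve whose graph has one vertex is irreducible with only double points, so it has $\Delta=d'$ and $\chi=d'(3-d')$. This cannot match $\Delta=d$ and $\chi=2(3-d)$. Hence $C'$ is in case (b), and the weighted graph determines $d$ and $k$.
\end{proof}

\section{Ordinary singularities: the general case}\label{s:ord}

\begin{lem}\label{lem:orient}
Let $C,C'$ be regular curves as in Theorem~\ref{thm:A}. Then they have the same combinatorics, or their boundaries are homeomorphic as oriented manifolds.
\end{lem}

\begin{proof}
Suppose that $\G$ is bipartite and $C$ has a special line, with ends of multiplicities $a$ and $b$. Another component meets this line only at the ends. It cannot pass through both, since $\G$ has no triangle, so it is a line. Thus $C$ is a double connected pencil in the sense of \cite{SV}. Its graph is the complete bipartite graph $K_{a,b}$, and all $Q_{xx}$ vanish. By Theorem~\ref{thm:prof}(c) the same holds for $\G'$ and $Q'$. Then $C'$ is not hyperbolic, so it is also a double connected pencil, with the same $a$ and $b$.

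Otherwise we may assume that both curves are hyperbolic whenever the graph is bipartite. Theorem~\ref{thm:prof}(c) then gives a homeomorphism. Suppose that it reverses orientation. By Lemma~\ref{lem:compare}(b) and \ref{b:signature}, both curves are hyperbolic, there is exactly one vertex $x\notin S$, and there is exactly one vertex $x'\notin S'$. These differ, since $Q'_{xx}=-Q_{xx}>0$.

A third vertex $w$ has $Q_{ww}=(d_w^2-\mu^2)/d\geq0$, where $\mu$ is the multiplicity of $C_w$ at $x$. Likewise $Q'_{ww}\geq0$, so both vanish. Every third vertex is therefore a line through $x$ in $C$ and a line through $x'$ in $C'$. It then has valency $2$, which contradicts hyperbolicity.

So $x$ and $x'$ are the only vertices, and $m=m_x=m'_{x'}$ is the number of edges. Comparing diagonal entries gives $(c_xc'_{x'})^2=(d^2-m^2)(d'^2-m^2)$. This is impossible, as $c_x\leq d-m$ and $c'_{x'}\leq d'-m$.
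\end{proof}

\begin{lem}\label{lem:conn}
If $C$ is regular, then $\G\setminus\Sigma$ is connected.
\end{lem}

\begin{proof}
Any two components meet, so it suffices to find a non-special branch at each multiple point. If all $m$ branches at a point were special lines, the rest of $C$ would have degree $d-m\geq2$, and multiplicity $d-m$ at each of their other ends. But a reduced curve of degree $n\geq2$ has at most one point of multiplicity $n$.
\end{proof}

\begin{lem}\label{lem:ord}
Regular curves whose boundaries are homeomorphic as oriented manifolds have the same combinatorics.
\end{lem}

\begin{proof}
Identify the weighted graphs. Suppose first that $S=S'$. The graph then records the special lines and all incidences, and the valencies give the $m_x$. Formulas \eqref{eq:point}, \eqref{eq:ordDelta} and \eqref{eq:bez} give in turn $c_x$, $d$ and $d_u$, and we are done. By symmetry we may now assume that there is a vertex $u\in S\setminus S'$.

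\smallskip
\emph{Step 1: the edges at $u$.} For $C'$, the vertex $u$ is a multiple point. Write $m',c',e,t'$ for $m'_u,c'_u,e'_u,t'_u$. By Lemma~\ref{lem:conn} there are edges $uv$ outside $\Sigma'$. For such an edge $v\in S'$, and \eqref{eq:ordDelta} and \eqref{eq:cong} give
\begin{equation}\label{eq:inverse}
e_v=\Delta=e,\qquad h_vh'_u\equiv1\pmod e.
\end{equation}
Since $0<h_v<e_v$, all these $v$ have the same $h_v$, the same $c_v=c=d/e$, and the same $m_v=m$. By \eqref{eq:point},
\[
dQ_{uu}=cc'(t'-1),\qquad \chi_u=c'(2-m').
\]
If $uy$ is an edge in $\Sigma'$, then $d/c_y=\Delta=e/c'_y$, so $c_y=cc'_y$. Now $c_y=1$ if $y\in S$, and $c_y=c'_y$ otherwise, by \eqref{eq:point}. In both cases,
\begin{equation}\label{eq:c1}
c=1\quad\text{and}\quad c_y=c'_y.
\end{equation}

We claim that $m\geq3$. Otherwise $m=1$, and \eqref{eq:inverse} gives $e=d$ and $h'_u=1$. Thus $c'=m'$ and $d'=dm'\geq4m'$. Then $C'$ cannot have two points of multiplicity $d'+1-m'$, so $n_u\leq t'\leq1$. Now \eqref{eq:adj} gives $3d_u\leq m'(3-m')+1\leq1$, which is absurd.

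So the vertices $v$ lie in $S'\setminus S$, and the same analysis applies to them. Let $\Omega$ be the component of $u$ in $\G\setminus(\Sigma\cup\Sigma')$. Its vertices alternate between $S\setminus S'$ and $S'\setminus S$. The numbers $e,m,c,m',c'$ are the same throughout $\Omega$, and $3\leq m<d$, $3\leq m'<d'$.

\smallskip
\emph{Step 2: no edge of $\Sigma\cup\Sigma'$ touches $\Omega$.} Suppose that $\Sigma'$ touches $\Omega$ and $\Sigma$ does not. By Lemma~\ref{lem:conn}, $\Omega$ contains all vertices. The ends of a special line of $C'$ then give $2m'=d'+1$. So $c'=1$, while $c=1$ by \eqref{eq:c1}. Hence $d=d'$, and \eqref{eq:inverse} gives $m\equiv2\pmod d$, a contradiction. The case where only $\Sigma$ touches $\Omega$ is symmetric.

Suppose that both touch $\Omega$. Then $c=c'=1$, $d=d'$ and $mm'\equiv1\pmod d$. On an edge $uy\in\Sigma'$ with $u\in\Omega$, formulas \eqref{eq:cong} and \eqref{eq:c1} give $m'm_y\equiv m'_y\equiv1-m'\pmod d$. So $m_y=m-1\geq2$. Thus $y$ is a multiple point of $C$, and $m\geq4$. For every $u\in S\cap\Omega$, formulas \eqref{eq:bez} and \eqref{eq:adj} become
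\[
d\,d_u=mm'-1,\qquad 3d_u=m'+t'_u+1.
\]
All these vertices therefore have the same $t'\geq1$ and the same degree $n\geq2$. Symmetrically, every $v\in S'\cap\Omega$ lies on $t=3n-m-1\geq1$ special lines of $C$.

Fix such $u$ and $v$. As $n\geq2$, the curve $C_u$ passes through both ends of each special line. Hence $d+1-m\in\{m,m-1\}$. The case $2m=d+1$ would give $m'\equiv2\pmod d$. So $d=2m-2$, and by symmetry $m'=m$. It follows that
\[
m=2n-1\geq5,\qquad t=t'=n.
\]
Since $2m>d+1$, the point $v$ is the only one of multiplicity $m$. So $C_u$ has multiplicity $m'-t'=n-1$ at $v$, and multiplicity $1$ at the other end of each special line through $v$. Remove $C_u$ and these $n$ lines from $C$. What remains has degree $m-3\geq2$ and has $n\geq3$ points of multiplicity $m-3$. This is impossible.

\smallskip
\emph{Step 3: the remaining case.} Now $\Omega=\G$. Both curves are hyperbolic and have no double points, and the components of each are the singular points of the other. By \ref{b:signature}, $|S|=|S'|=r$. Counting edges gives $m=m'$. By \eqref{eq:bez} we have $d\,d_u=m^2-cc'$ for all $u\in S$, and similarly for $C'$. Summing gives $d^2=r(m^2-cc')=d'^2$. So $d=d'$, $c=c'$, and all components of both curves have one degree $n$.

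Formula \eqref{eq:adj} reads $3n=(2-c)(m+c)$. Hence $c=1$, $m=3n-1$, $d=9n-6$ and $r=9-6/n$. Since $m\geq3$, this leaves
\[
(n,r)=(2,6),\quad(3,7),\quad(6,8).
\]
Let $\mu_{uv}$ be the number of edges joining $u\in S$ to $v\in S'$. It is the multiplicity of $C_u$ at $v$, and also that of $C'_v$ at $u$. We have $\sum_v\mu_{uv}=3n-1$, and $\sum_v\mu_{uv}^2=n^2+1$ because $dQ_{uu}=-1$. With $j=1,1,2$ in the three cases, we get $\sum_v(\mu_{uv}-j)^2=1$. So each row of $(\mu_{uv})$ has exactly one entry other than $j$, equal to $0,2,3$ respectively. The same holds for columns. After reordering the rows, the matrix is symmetric, and so $C$ and $C'$ have the same combinatorics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Lemmas~\ref{lem:deg}, \ref{lem:orient} and~\ref{lem:ord}.
\end{proof}

\begin{rem}
The three matrices in Step 3 describe the curves contracted by the classical symmetric Cremona transformations of degrees $5$, $8$ and $17$. They belong to the double six and to the involutions of Geiser and Bertini.
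\end{rem}

\section{Recovering the singular points}\label{s:local}

From now on the singularities are arbitrary.

\begin{lem}\label{lem:marked}
The combinatorics of a hyperbolic curve is determined by the weighted graph $(\G,\chi,\Delta,Q)$ together with the subset $S$.
\end{lem}

\begin{proof}
By \eqref{eq:Q} and negative definiteness, $h$ is the unique vector which equals $1$ on $S$ and for which $Qh$ vanishes outside $S$. This gives the degrees $d_u$, and $d$. By \ref{b:graph} we know the singular points, their branches, and the component containing each branch. It remains to find the type of a point $p$ other than a double point.

\smallskip
\emph{The tree $T_p$.} Regard the edges from $\G_p$ to $S$ as arrows. Paths in $T_p$ lift, and each arrow has a single lift. So the distance from a vertex of $\G_p$ to an arrow equals the corresponding distance in $T_p$. A vertex of $T_p$ is determined by its distances to the arrows. Indeed, if two vertices had the same distances, every arrow would project to the midpoint of the path joining them. Extending this path at both ends would give two leaves which are not arrows, contrary to \ref{b:res}. Thus we can construct $T_p$ and the quotient map from $\G_p$.

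\smallskip
\emph{The numbers $c_E$.} The sum of the $D_x$ over a rupture divisor $E$ is $(c_E/d)\pi^*E$. From $Q$, \eqref{eq:Delta} and the $\chi_x$ we therefore know
\[
(c_EE)\cdot(c_GG),\qquad (c_EE)\cdot\beta,\qquad c_E\chi_E
\]
for all rupture divisors $E,G$ and branches $\beta$ at $p$. Carry out the definition \eqref{eq:sigma} with these numbers in place of $E\cdot G$, $E\cdot\beta$ and $\chi_E$. This replaces $Z$ by $c_EZ$, so the result is $c_E\sigma(E,\tau)$. By Lemma~\ref{lem:sigma}(a) and \ref{b:res},
\[
c_E=\max_\tau\ c_E\,\sigma(E,\tau),
\]
where $\tau$ runs over the components of $T_p\setminus E$. Hence we know $c_E$, and with it $E\cdot G$, $E\cdot\beta$ and $\chi_E$.

\smallskip
\emph{The topological type.} From $\chi_E$ and the valency of $E$ in $T_p$ we get the sum of $1-1/\alpha$ over the legs at $E$. It is $0$, lies in $[\frac12,1)$, or exceeds $1$, according as there are no, one or two legs. As the determinants $\alpha$ are coprime, the sum determines them. So we also know $\delta_E$.

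The order $\nu_E(\beta)$ of an equation of $\beta$ along $E$ is found by requiring that $\beta+\sum\nu_E(\beta)E$ be orthogonal to all rupture divisors. The intersection multiplicity of two branches is then $(\beta,\beta_1)_p=\sum\nu_E(\beta)\,E\cdot\beta_1$. By A'Campo's formula \cite{AC}, the monodromy zeta function of $\beta$ is
\[
\prod_E\Bigl((1-\xi^{\nu_E(\beta)})^{2-\delta_E}\prod_\alpha(1-\xi^{\nu_E(\beta)/\alpha})\Bigr)\prod_{\beta_1\neq\beta}(1-\xi^{(\beta,\beta_1)_p}).
\]
The zeta function of a branch determines its topological type. The types of the branches and their pairwise intersection multiplicities determine the type of the germ. For both classical facts, see \cite{Wall}.
\end{proof}

\section{Recognizing the components}\label{s:comp}

\begin{block}
In the three lemmas below, $C$ and $C'$ are hyperbolic, and their boundaries are identified by an orientation preserving homeomorphism. We thus have one weighted graph with two subsets $S,S'$. By \ref{b:signature}, $|S|=|S'|=r$. Define the \emph{flow} along an edge from $x$ to $y$ as
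\[
s_{xy}=\frac{h'_xh_y-h_xh'_y}{\Delta}.
\]
It is an integer by \eqref{eq:cong}, and it changes sign when $C$ and $C'$ are exchanged. By \eqref{eq:Q}, the total flow out of $x$ is
\begin{equation}\label{eq:flow}
\sum_{\text{edges }xy}s_{xy}=h'_xd_x-h_xd'_x.
\end{equation}
\end{block}

\begin{lem}\label{lem:sharp}
If both curves satisfy \ref{it:sharp}, then $S=S'$.
\end{lem}

\begin{proof}
On an edge $uy$ with $u\in S$ we have $h_y\leq e_y\leq\Delta$, since $m_y\leq d$. Suppose that $u\in S$ and $h'_u=1$. Then $s_{uy}<1$, so $s_{uy}\leq0$, on every edge at $u$. By \eqref{eq:flow} we get $d'_u\geq d_u>0$, that is, $u\in S'$. Exchanging the curves now gives $s_{uy}\geq0$, so all flows at $u$ vanish. Every neighbor $w\in S$ of $u$ therefore has $h'_w=1$. By hypothesis $S$ spans a connected subgraph. We conclude that $S=S'$ or $S\cap S'=\emptyset$.

In the second case the connected set $S'$ lies in a single $\G_p$. Let $H_p$ be the part of $H$ supported on $\G_p$. Then $H\cdot H_p=0$, and so
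\[
(H-H_p)^2=d+H_p^2=d-\sum\frac{h_y}{\Delta},
\]
summed over the edges from $S$ to vertices $y\in\G_p$. There are at most $d$ branches at $p$, so this number is nonnegative. But $H-H_p$ is nonzero and supported outside $S'$, where $Q$ is negative definite. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:small}
If both curves satisfy \ref{it:small} and $S\neq S'$, then all their singular points are ordinary.
\end{lem}

\begin{proof}
Every edge has $m_xm_y\leq d$, so $\Delta\geq h_xh_y$ by \eqref{eq:Delta}. Likewise $\Delta\geq h'_xh'_y$. Put $\phi=h'/h$. If $s_{xy}>0$, then
\[
\phi(x)-\phi(y)=\frac{s_{xy}\Delta}{h_xh_y}\geq1,\qquad
\frac1{\phi(y)}-\frac1{\phi(x)}=\frac{s_{xy}\Delta}{h'_xh'_y}\geq1,
\]
so $\phi(x)>1>\phi(y)$. In particular, no vertex has both incoming and outgoing flow. Call an edge \emph{active} if its flow is nonzero. By \eqref{eq:flow}, and since $\phi=1$ on $S\cap S'$, every active edge runs from $S\setminus S'$ to $S'\setminus S$.

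Along the other edges $\phi$ is constant. If $\phi$ took the value $1$, it would therefore be identically $1$, and \eqref{eq:Q} would give $S=S'$. So $\phi>1$ on $S$ and $\phi<1$ on $S'$. Moreover, $\phi$ is constant on each $\G_p$.

Call a vertex $v\notin S$ \emph{small} if $m_v^2\leq d$. A vertex outside $S$ which is not small is an ordinary point. On an edge from $S$ to $v$ we have $h_v/\Delta=m_v/(\bar\Delta d)$, with $\bar\Delta=1$ in the ordinary case. So $v$ is small exactly when $h_v/\Delta\leq d^{-1/2}$, and in that case $h_v^2\leq e_v\leq\Delta$.

Suppose that an active edge runs from $u$ to a small vertex $v$. Activity gives $h_vh'_u>\Delta$, so $u$ is not small for $C'$. It is thus an ordinary point of $C'$. All edges at $u$ then end in $S'$ and have $\Delta=e'_u$. At their ends, $h$ is inverse to $h'_u$ modulo $\Delta$ and lies in $[1,\Delta]$. So all these ends have the same value of $h$, and all are small.

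It follows that, for every singular point $p$ on $C_u$, the graph $\G_p$ meets $S'$ and has only small vertices. Every other component of $C$ passes through such a point. It too therefore has an active edge to a small vertex, and the same argument applies to it. So every edge at $S$ ends in a small vertex of $S'$. By \eqref{eq:flow}, $d_u<\sum h_v/\Delta$, summed over the edges at $u$. At most $m_v$ edges from $S$ end at $v$, and hence
\[
d=\sum_{u\in S}d_u<\sum_{v\in S'}\frac{m_v^2}{d}\leq r\leq d,
\]
a contradiction.

By symmetry, every active edge now runs from an ordinary point of $C'$ to an ordinary point of $C$. Each $u\in S$ has an active edge, by \eqref{eq:flow}, so it is an ordinary point of $C'$. All its edges then end in $S'$ and are active. Thus all singular points of $C$ are ordinary, and similarly for $C'$.
\end{proof}

\begin{lem}\label{lem:private}
If both curves satisfy \ref{it:private}, then $S=S'$.
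\end{lem}

\begin{proof}
Let $u\in S\setminus S'$. We first show that
\begin{equation}\label{eq:drop}
a'_u<d'-3.
\end{equation}
Take two singular points of $C$ which lie only on $C_u$. Neither is a double point, since a vertex outside $S'$ has no loops. By \ref{b:signature}, a vector in $\ker Q$ has constant sign on the vertices over these two points. For distinct $v,w\in S'$, however, $d'_wZ'_v-d'_vZ'_w$ lies in $\ker Q$ and has opposite signs at $v$ and $w$. So one of the two points, say $q$, satisfies $\G_q\cap S'=\emptyset$.

For $C'$, the vertex $u$ lies over a rupture divisor $E$. Choose an edge from $u$ into $\G_q$. It lies over a direction $\tau$ at $E$ which is not a leg. There is no arrow in $\tau$, because a path to an arrow would lift to a path in $\G_q$ reaching $S'$. Lemma~\ref{lem:sigma}(b) gives $A_E<P$, where $P$ is the determinant of $\tau$.

Let $M_\tau$ be the union of the pieces belonging to $\tau$ in the quotient of $\partial F_{C'}$ by $\Z/d'$. The whole resolution tree is a plumbing graph for $S^3$, so $M_\tau$ is one side of a torus in $S^3$. Hence $\bar N=H_1(\partial M_\tau)$ maps onto $H_1(M_\tau)\cong\Z$, with kernel generated by a primitive class $\lambda$. Filling $M_\tau$ along the meridian of $E$ gives the manifold plumbed along $\tau$. So this meridian has intersection number $\pm P$ with $\lambda$.

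Since $\bar N$ surjects onto $H_1(M_\tau)$, each component of the cyclic cover of $M_\tau$ has connected boundary. The component $\tilde M$ entered by our edge is therefore the union of the pieces in $\G_q$. The class $\lambda$ lies in $N=H_1(\partial\tilde M)$, is primitive there, and vanishes in $H_1(\tilde M;\Q)$. The form $h\colon N\to\Z$ comes from a local equation of $C$ at $q$, so it extends over $\tilde M$. Thus $h(\lambda)=0$, while $h(\gamma_u)=1$. It follows that $\gamma_u,\lambda$ is a basis of $N$, and so
\[
e'_uP=[\bar N:N]\leq d'.
\]
Therefore $a'_u=e'_uA_E-3h'_u<d'-3$, which is \eqref{eq:drop}.

Suppose now that $S\neq S'$. As $|S|=|S'|$, neither set contains the other. By \eqref{eq:Q} we have $Qa=Qa'$, and \eqref{eq:drop} gives
\[
d(d-3)=h^{T}Qa=h^{T}Qa'=\sum_{u\in S}d_ua'_u<d(d'-3).
\]
So $d<d'$. By symmetry $d'<d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
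Given an orientation preserving homeomorphism, Lemmas~\ref{lem:sharp}, \ref{lem:small} and~\ref{lem:private} show that $S=S'$ or that both curves have only ordinary singular points. Apply Lemma~\ref{lem:marked} in the first case and Theorem~\ref{thm:A} in the second.

For the last assertion, $\partial F_C$ is not geometric, so Theorem~\ref{thm:prof}(b) and (c) give a homeomorphism. The matrix $Q$ has at least two negative eigenvalues, while $Q'$ has only one positive eigenvalue. By Lemma~\ref{lem:compare}(b), the homeomorphism preserves orientation.
\end{proof}

\section{Counterexamples}\label{s:ex}

Isomorphisms between complements of inequivalent plane curves are well known, see \cite{Bla,Hem}. We need one which also preserves the cyclic cover, and which changes the combinatorics.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The involution $\psi(x,y)=(x,x^2-y)$ of $\C^2$ preserves vertical lines, and exchanges the other lines with the parabolas $y=x^2+ax+b$. Put
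\begin{align*}
g&=(y-x)(y+x)(y-x^2)(y-x^2-3x-5)\prod_{i=2}^{d-6}(x-i),\\
g'=g\circ\psi&=(x^2-x-y)(x^2+x-y)\,y\,(y+3x+5)\prod_{i=2}^{d-6}(x-i).
\end{align*}
Both have degree $d-1$. Let $C$ be defined by $z^dg(x/z,y/z)$, so that it contains the line at infinity, and define $C'$ in the same way from $g'$. In the coordinates $(x/z,y/z,z)$, the Milnor fibers become $\{z^dg=1\}$ and $\{z^dg'=1\}$. They are isomorphic through $\psi$. The oriented link at infinity of an affine surface does not depend on the embedding \cite{Dur}, so $\partial F_C\cong\partial F_{C'}$.

Besides the origin, the four non-vertical components of $\{g=0\}$ meet at points with the distinct abscissas $\pm1$, $-5/3$, $-1\pm2\sqrt{-1}$ and $-2\pm\sqrt{-1}$. So the affine singular points of $C$ are double points and an ordinary triple point at the origin. The same holds for $C'$. In each curve, the two non-vertical lines meet the line at infinity in double points.

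The only other singular point is $p=[0:1:0]$. There the two conics are tangent to the line at infinity and have intersection multiplicity $3$ with each other, and the $d-7$ vertical lines are transverse to them. Three blow-ups resolve $p$, with multiplicities $d-4$, $d-1$ and $d+1$. Hence $M_p=d+1$. Each component contains at least three singular points, and the components are connected through double points.

The unique ordinary triple point lies on two lines and a conic in $C$, but on two conics and a line in $C'$. So the combinatorics differ.
\end{proof}

\begin{rem}
Without hyperbolicity, even the degree can be lost. Two lines $xy=0$ and a conic with a tangent $z(yz-x^2)=0$ both have Milnor fiber $\C\times\C^*$. Compare the low degree computations in \cite[Chapter 19]{NS}, which also treat the cubics appearing in Lemma~\ref{lem:deg}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} N.~A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975).

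\bibitem{Bla} J.~Blanc, \emph{The correspondence between a plane curve and its complement}, J. Reine Angew. Math. 633 (2009).

\bibitem{Dur} A.~H.~Durfee, \emph{Neighborhoods of algebraic sets}, Trans. Amer. Math. Soc. 276 (1983).

\bibitem{EN} D.~Eisenbud and W.~Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton, 1985.

\bibitem{Hem} M.~Hemmig, \emph{Isomorphisms between complements of projective plane curves}, \'Epijournal G\'eom. Alg\'ebrique 3 (2019), arXiv:1902.06324.

\bibitem{JY} T.~Jiang and S.~S.-T.~Yau, \emph{Intersection lattices and topological structures of complements of arrangements in $\CP^2$}, Ann. Scuola Norm. Sup. Pisa 26 (1998).

\bibitem{MN} R.~Mendris and A.~N\'emethi, \emph{The link of $\{f(x,y)+z^n=0\}$ and Zariski's conjecture}, Compos. Math. 141 (2005).

\bibitem{NS} A.~N\'emethi and \'A.~Szil\'ard, \emph{Milnor fiber boundary of a non-isolated surface singularity}, Lecture Notes in Math. 2037, Springer, 2012.

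\bibitem{Neu} W.~D.~Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981).

\bibitem{Neu2} W.~D.~Neumann, \emph{Commensurability and virtual fibration for graph manifolds}, Topology 36 (1997).

\bibitem{Pic} A.~Pichon, \emph{Three-dimensional manifolds which are the boundary of a normal singularity $z^k-f(x,y)$}, Math. Z. 231 (1999).

\bibitem{Shi} T.~Shirane, \emph{A note on combinatorial type and splitting invariants of plane curves}, arXiv:2409.07915.

\bibitem{SV} B.~Sigur{\dh}sson and J.~Viu-Sos, \emph{The Milnor fiber boundary of an arrangement determines its combinatorics}, arXiv:2512.05891.

\bibitem{Wal} F.~Waldhausen, \emph{Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II}, Invent. Math. 3 and 4 (1967).

\bibitem{Wall} C.~T.~C.~Wall, \emph{Singular points of plane curves}, London Math. Soc. Student Texts 63, Cambridge, 2004.

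\bibitem{Wil} G.~Wilkes, \emph{Profinite rigidity of graph manifolds and JSJ decompositions of 3-manifolds}, J. Algebra 502 (2018), arXiv:1605.08244.

\bibitem{WZ1} H.~Wilton and P.~Zalesskii, \emph{Distinguishing geometries using finite quotients}, Geom. Topol. 21 (2017).

\bibitem{WZ2} H.~Wilton and P.~Zalesskii, \emph{Profinite detection of 3-manifold decompositions}, Compos. Math. 155 (2019).

\end{thebibliography}

\end{document}
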